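\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ray}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Convexity and the Faber--Krahn profile]{Sharp convexity for the Faber--Krahn profile of spaces with nonnegative Ricci curvature}
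\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Faber--Krahn profile $\Lambda(v)$ of a space is the infimum of the first Dirichlet eigenvalue among open sets of volume $v$.

We prove that $\Lambda^{-N/2}$ is convex on every $\RCD(0,N)$ space with $N\ge2$ on which $\Lambda$ does not vanish identically. This is the spectral counterpart of the sharp concavity of the isoperimetric profile. It implies that $v^{2/N}\Lambda(v)$ is nonincreasing, so that a Faber--Krahn inequality at one volume passes without loss to all smaller volumes.

The proof is based on a second variation in a direction built from the first eigenfunction of the Euclidean ball, and on a gradient comparison. It uses no regularity theory for free boundaries.

The result applies to complete Riemannian manifolds with nonnegative Ricci curvature and to the spectral drop problem in convex containers.
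\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\X,\dist,\mm)$ be a metric measure space. The first Dirichlet eigenvalue $\lambda_1(\Omega)$ of an open set $\Omega\subset\X$ is the infimum of the Rayleigh quotient
\[
\Ray(g):=\frac{\int|\nabla g|^2\,d\mm}{\int g^2\,d\mm}
\]
among nonzero Lipschitz functions with compact support in $\Omega$. The \emph{Faber--Krahn profile} of $\X$, also called spectral or $L^2$-isoperimetric profile, is
\[
\Lambda(v):=\inf\{\lambda_1(\Omega)\ :\ \Omega\subset\X\text{ open},\ \mm(\Omega)\le v\},\qquad v>0 .
\]
It governs the decay of the heat kernel \cite{Gri}, and it is the $L^2$ analogue of the isoperimetric profile $I$.

In dimension $N$ and under nonnegative Ricci curvature, the basic structural property of $I$ is that $I^{N/(N-1)}$ is concave. Concavity results go back to Bavard--Pansu \cite{BP} and Sternberg--Zumbrun \cite{SZ}. The sharp power is due to Kuwert \cite{Kuw} for convex bodies and to Bayle and Bayle--Rosales \cite{Bay,BR} for manifolds, and it was extended to noncollapsed $\RCD$ spaces in \cite{APPS}. Concavity compares the profile with itself at different volumes. For instance, this is the mechanism behind E.~Milman's equivalence between isoperimetry and concentration \cite{Mil}.

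The known results on $\Lambda$ are of a different kind. There are upper and lower bounds by the profile of a model space \cite{Che,BM,BK}, asymptotics at small volume \cite{BM,Dru}, and existence and regularity theorems for optimal sets, on manifolds \cite{LS} and in Euclidean containers \cite{BV}. Symmetrization bounds $\Lambda$ from below in terms of $I$, but it does not transfer a differential inequality from $I$ to $\Lambda$. The aim of this paper is to decide whether $\Lambda$ satisfies a sharp second order inequality of its own. The answer is the following.

\begin{theorem}[Convexity of the profile]\label{thm:Main}
Let $(\X,\dist,\mm)$ be an $\RCD(0,N)$ space with $2\le N<\infty$, and assume that
\begin{equation}\label{eq:NC}
\inf_{x\in\X}\mm(B_1(x))>0 .
\end{equation}
Then $\Lambda$ is positive on $(0,\mm(\X))$, and $\Lambda^{-N/2}$ is convex on $(0,\mm(\X))$.
\end{theorem}

Condition \eqref{eq:NC} holds on every compact space, and when it fails $\Lambda$ vanishes identically, see Lemma~\ref{lem:Profile}. The measure $\mm$ need not be a Hausdorff measure, and optimal sets need not exist. In $\R^N$ the function $\Lambda^{-N/2}$ is linear, so the exponent $N/2$ cannot be lowered. In the hyperbolic space $\Lambda^{-N/2}$ is increasing and bounded, so the curvature assumption cannot be replaced by a negative lower bound.

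The first consequence is a monotonicity formula of Bishop--Gromov type.

\begin{corollary}[Monotonicity]\label{cor:Mono}
In the setting of Theorem~\ref{thm:Main}, the function $v\mapsto v^{2/N}\Lambda(v)$ is nonincreasing on $(0,\mm(\X))$. Moreover $\Lambda$ is locally Lipschitz, and almost everywhere on this interval
\begin{equation}\label{eq:ODE}
v\Lambda'\le-\frac2N\Lambda,\qquad \Lambda\Lambda''\le\Big(1+\frac N2\Big)(\Lambda')^2 .
\end{equation}
If $\X$ is compact with spectral gap $\mu_1$, then
\begin{equation}\label{eq:Gap}
\Lambda(v)\ge\frac{N}{N+2}\,\mu_1\left(\frac{2\,\mm(\X)}{(N+2)v}\right)^{2/N}\qquad\text{for every }v\le\frac{2\,\mm(\X)}{N+2}.
\end{equation}
\end{corollary}

Monotonicity says that $\Lambda(t^N\mm(\Omega))\le t^{-2}\lambda_1(\Omega)$ for every open set $\Omega$ and every $t\ge1$ with $t^N\mm(\Omega)<\mm(\X)$. In $\R^N$ this follows by dilating $\Omega$, whereas here no dilations are available.

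To our knowledge both the convexity and the monotonicity are new already in the smooth setting, where they read as follows.

\begin{corollary}[Manifolds and convex containers]\label{cor:Smooth}
Let $N\ge2$ be an integer.
\begin{itemize}
\item[i)] On a complete connected Riemannian $N$-manifold with ${\rm Ric}\ge0$, either $\Lambda\equiv0$ or $\Lambda^{-N/2}$ is convex. If the manifold is closed and not flat, then $v^{2/N}\Lambda(v)$ is strictly decreasing.
\item[ii)] Let $K\subset\R^N$ be a convex body. Let $\Lambda(v)$ be the infimum, among relatively open sets $\Omega\subset K$ of volume $v$, of the first eigenvalue with Neumann condition on $\partial K$ and Dirichlet condition on the relative boundary of $\Omega$. Then $\Lambda^{-N/2}$ is convex.
\end{itemize}
\end{corollary}

Let us describe the proof. For the isoperimetric profile one moves an optimal set to its tubular neighborhoods. For the eigenvalue the corresponding variation of the eigenfunction $u$ is $|\nabla u|$, the classical test function of \cite{CH,Mat}. It does not give a sharp inequality, since the sharp variation in $\R^N$ is the generator of dilations $|x||\nabla u|$. On the Euclidean ball, however, the radius $|x|$ is a function of $|\nabla u|/u$. This leads to a variation of the form $\Psi(u,|\nabla u|)$, which makes sense on any space. It is an infinitesimal version of the sup-convolution of $u$ with the eigenfunction of the ball, the operation behind the Brunn--Minkowski inequality for $\lambda_1$ \cite{BL}.

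Three properties of $\Psi$ are needed. By the Bochner inequality it is a subsolution (Lemma~\ref{lem:Sub}). It is nonnegative, by a sharp bound on $\max u$ (Proposition~\ref{prop:Gradient}). Finally it is concave in $|\nabla u|^2$, and this gives an inequality which replaces the Rellich--Pohozaev identity (Lemma~\ref{lem:Rellich}). The bound on $\max u$ adapts the comparison method of Modica, Kr\"oger and Bakry--Qian \cite{Mod,Kro,BQ}; see \cite{EGM} for such comparisons in semilinear boundary value problems on manifolds.

We never work with optimal sets. We replace the volume by a smooth penalization, as in \cite{BCN}, and we minimize in a pointed limit of $\X$, as is done for isoperimetric sets in \cite{ANP}.

\begin{remark}
We treat only the Laplacian, and only the lower bound zero on the Ricci curvature. The sharp form of \eqref{eq:ODE} under a nonzero lower bound, and its analogue for the $p$-Laplacian, are not settled here.
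\end{remark}

\noindent\textbf{Organization of the paper.} In Section~\ref{sec:Prel} we collect the calculus tools and the properties of the Euclidean model. In Section~\ref{sec:Pen} we construct the penalized minimizers and prove the gradient comparison. In Section~\ref{sec:Second} we estimate the second variation and prove the main results.

\section{Preliminaries and auxiliary results}\label{sec:Prel}

Throughout the paper $\mm$ has full support, $\X$ is not a point, and $2\le N<\infty$. Integrals are taken with respect to $\mm$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Calculus on \texorpdfstring{$\RCD$}{RCD} spaces}

We refer to \cite{AGS,Gig} for the definitions. An $\RCD(0,N)$ space is proper and geodesic, and it has the Sobolev-to-Lipschitz property. The ratio $\mm(B_r(x))/r^N$ is nonincreasing in $r$ by the Bishop--Gromov inequality. The Poincar\'e inequality
\[
\int_{B_r(x)}|g-g_{B_r(x)}|^2\le C_Nr^2\int_{B_{2r}(x)}|\nabla g|^2
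\]
holds by \cite{Raj,HK}.

A \emph{test function} is a bounded Lipschitz function $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$. If $u$ is a test function, then $\Hess u\in L^2$ and $|\nabla u|^2\in W^{1,2}$, and $\Theta(u)$ is a test function for every smooth $\Theta$ with $\Theta(0)=0$, see \cite{Sav,Gig}. We choose a measurable unit vector field $\nu$ with $\nabla u=|\nabla u|\nu$, and we set
\begin{equation}\label{eq:Notation}
w:=|\nabla u|,\qquad A:=\Hess u(\nu,\cdot),\qquad a:=\la A,\nu\ra,\qquad \kappa:=a-\Delta u .
\end{equation}
Then $\nabla w^2=2wA$. Approximating $w$ by $\sqrt{w^2+\tau}$ we see that $w\in W^{1,2}$, that $|\nabla w|\le|A|$, and that $\la\nabla w,\nabla u\ra=aw$.

\begin{lemma}[Bochner inequality]\label{lem:Bochner}
Let $u$ be a test function on an $\RCD(0,N)$ space. For every nonnegative $g\in W^{1,2}\cap L^\infty$,
\begin{equation}\label{eq:Bochner}
-\frac12\int\la\nabla w^2,\nabla g\ra\ge\int g\Big(|A|^2+\frac{\kappa^2}{N-1}+\la\nabla u,\nabla\Delta u\ra\Big).
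\end{equation}
\end{lemma}

\begin{proof}
Let $d\le N$ be the local dimension of the tangent module. By \cite[Proposition 3.2, Theorem 3.3]{Han}, in the sense of measures
\[
\tfrac12\Delta w^2-\la\nabla u,\nabla\Delta u\ra\ge|\Hess u|^2+\frac{(\Delta u-{\rm tr}\Hess u)^2}{N-d},
\]
where $\Delta u={\rm tr}\Hess u$ and the last term is omitted if $d=N$. In an orthonormal frame with first vector $\nu$ we have $|\Hess u|^2\ge|A|^2+\sum_{i=2}^d(\Hess u)_{ii}^2$. The Cauchy--Schwarz inequality gives \eqref{eq:Bochner} for Lipschitz $g$ with bounded support. The general case follows by density.
\end{proof}

We shall use the following stability results from \cite{GMS,AH}. Let $x_i\in\X$ be such that $\mm(B_1(x_i))$ is bounded above and away from zero. Then, up to a subsequence, $(\X,\dist,\mm,x_i)$ converges in the pointed measured Gromov--Hausdorff sense to an $\RCD(0,N)$ space ${\rm Y}$, and:
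\begin{itemize}
\item[(S1)] a bounded sequence in $W^{1,2}(\X)$ has a subsequence converging strongly in $L^2_{\rm loc}$ to some $u\in W^{1,2}({\rm Y})$, and the Dirichlet integral on open sets is lower semicontinuous along it;
\item[(S2)] every $g\in W^{1,2}({\rm Y})$ is the strong $L^2$ limit of functions $g_i\in W^{1,2}(\X)$ with $\int|\nabla g_i|^2\to\int|\nabla g|^2$.
\end{itemize}

\subsection{Elementary properties of the profile}

The function $\Lambda$ is nonincreasing. For $v\ge0$ we set $\Lambda_*(v):=\lim_{s\downarrow v}\Lambda(s)$, which is nonincreasing and lower semicontinuous.

\begin{lemma}\label{lem:Profile}
Let $\X$ be an $\RCD(0,N)$ space and let $g\in W^{1,2}(\X)$ be nonzero.
\begin{itemize}
\item[i)] $\Ray(g)\ge\Lambda_*(\mm(\{g\ne0\}))$, if $\{g\neq0\}$ has finite measure.
\item[ii)] If $g$ vanishes outside a set $E$ and $\mm(B_r(x))\ge2\mm(\{g\ne0\})$ for every $x\in E$, then $\Ray(g)\ge c_Nr^{-2}$, with $c_N>0$.
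\item[iii)] If \eqref{eq:NC} holds, then $\Lambda>0$ on $(0,\mm(\X))$ and $\Lambda_*(0)=\infty$. Otherwise $\Lambda\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $g_i\to g$ in $W^{1,2}$, with $g_i$ Lipschitz and compactly supported. For $t>0$ we have $\limsup_i\mm(\{|g_i|>t/2\})\le\mm(\{g\neq0\})$. Use $(|g_i|-t)_+$ as a competitor, and let $i\to\infty$ and then $t\to0$.

ii) If $g$ vanishes on at least half of a ball $B$, then $\int_Bg^2\le2\int_B|g-g_B|^2$. Apply the Poincar\'e inequality to the balls of radius $r$ centered at a maximal $r$-separated subset of $E$, and add.

iii) Assume \eqref{eq:NC}. Then $\Lambda_*(0)=\infty$ by ii) and Bishop--Gromov. If $\X$ is not compact, then $\inf_x\mm(B_r(x))\to\infty$ as $r\to\infty$, and ii) gives $\Lambda>0$. If $\X$ is compact, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:GapElementary}
\Lambda(v)\ge\mu_1\big(1-v/\mm(\X)\big).
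\end{equation}
If \eqref{eq:NC} fails, then $\inf_x\mm(B_r(x))=0$ for every $r$, while $\lambda_1(B_r(x))\le C_Nr^{-2}$ by doubling.
\end{proof}

\subsection{The Euclidean model}\label{sec:Model}

Fix a real number $n>N$. Let $U$ solve
\[
U''+\frac{n-1}{r}U'+U=0,\qquad U(0)=1,\quad U'(0)=0 .
\]
Then $U(r)=\prod_i(1-r^2/j_i^2)$, where the $j_i$ are the positive zeros of the Bessel function $J_{n/2-1}$. We set $R:=j_1$ and $k:=|U'(R)|>0$. Since $U^2+U'^2$ is nonincreasing, $|U'|\le1$. The function
\[
Z(r):=-\frac{U'(r)}{U(r)}=\sum_i\frac{2r}{j_i^2-r^2}
\]
is an odd diffeomorphism from $(-R,R)$ to $\R$. On $(0,R)$ it satisfies
\begin{equation}\label{eq:Z}
Z'+\frac{n-1}rZ=1+Z^2,\qquad \frac{Z(r)}r\text{ is increasing},\qquad (R-r)Z(r)\le C_n .
\end{equation}
Let $\rho:=Z^{-1}$ and
\[
H(z):=\int_0^z\rho(s)\,ds=z\rho(z)+\log U(\rho(z)).
\]
The function $H$ is a smooth function of $z^2$. Given $M>0$, for $0<t\le M$ and $w\ge0$ we define
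\begin{equation}\label{eq:Psi}
\Psi(t,w):=tH\Big(\frac wt\Big)+t\log\frac Mt=w\rho+t\ell,\qquad\text{where }\ \rho=\rho\Big(\frac wt\Big),\quad\ell:=\log\frac{MU(\rho)}t .
\end{equation}
Direct differentiation and \eqref{eq:Z} give
\begin{equation}\label{eq:PsiProp}
0\le\Psi\le Rw+M,\qquad\partial_w\Psi=\rho,\qquad\partial_t\Psi=\ell-1,\qquad\Psi\text{ is concave in }w^2 .
\end{equation}
Finally, for $0\le t\le M$ we set
\begin{equation}\label{eq:Trajectory}
r_M(t):=U^{-1}(t/M),\qquad w_M(t):=M|U'(r_M(t))| .
\end{equation}
Observe that $\Psi(t,w_M(t))=r_M(t)w_M(t)$. Thus, on the model, $\Psi$ is the generator of dilations.

\section{Penalized minimizers}\label{sec:Pen}

In this section and in the next one we argue by contradiction. We assume that $\X$ is as in Theorem~\ref{thm:Main} and that $\Lambda_*^{-N/2}$ is not convex on $(0,\mm(\X))$.

\subsection{A lower barrier for the profile}

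The function $\Lambda_*^{-N/2}$ is upper semicontinuous and lies above one of its chords at some point. Hence there are $v_0\in(0,\mm(\X))$ and a quadratic polynomial $q$ with $q''<0$ such that $\Lambda_*^{-N/2}\le q$ near $v_0$, with equality only at $v_0$. Rescaling the distance, we may assume that $\Lambda_*(v_0)=1$.

Set $h:=q^{-2/N}$ near $v_0$. Using a cut-off function, extend $h$ to a smooth function on $[0,\infty)$ which equals $-1$ outside a small neighborhood of $v_0$ and satisfies
\begin{equation}\label{eq:Touch}
h(v_0)=\Lambda_*(v_0)=1,\qquad h(v)<\Lambda_*(v)\quad\text{for }v\ne v_0 .
\end{equation}
The inequality $q''<0$ reads $h''(v_0)>(1+N/2)h'(v_0)^2$. Since $h(v)<\Lambda_*(v)\le1$ for $v>v_0$ and $h''(v_0)>0$, we have $h'(v_0)<0$. We define $c>0$ by $c^2:=-h'(v_0)$, and we fix $n>N$ so close to $N$ that
\begin{equation}\label{eq:Absurd}
h''(v_0)>\Big(1+\frac n2\Big)c^4 .
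\end{equation}
This is the number $n$ used in Section~\ref{sec:Model}. Since $h$ is convex near $v_0$, there is $s_0>0$ such that
\begin{equation}\label{eq:Left}
\Lambda_*(v_0-s)\ge1+c^2\min\{s,s_0\}\qquad\text{for }0\le s\le v_0 .
\end{equation}

\subsection{Existence in limit spaces}

Fix a smooth concave function $\theta:[0,\infty)\to[0,1]$ with $\theta(t)=2t$ near $0$ and $\theta=1$ on $[1,\infty)$. For $\eps>0$ we define
\[
b_\eps(t):=\theta(t^2/\eps^2),\qquad V_\eps(g):=\int b_\eps(g),\qquad D(g):=\int|\nabla g|^2 .
\]
By the concavity of $\theta$,
\begin{equation}\label{eq:V}
\mm(\{|g|\ge\eps\})\le V_\eps(g),\qquad\|\min\{|g|,\eps\}\|^2\le\eps^2V_\eps(g),\qquad V_\eps(sg)\le s^2V_\eps(g)\ \text{ for }s\ge1 .
\end{equation}

\begin{proposition}\label{prop:Existence}
For every small $\eps>0$ there are an $\RCD(0,N)$ space $\X_\eps$, a number $\lambda_\eps>0$, and a nonnegative test function $u=u_\eps$ on $\X_\eps$, vanishing at infinity and with $\|u\|=1$, such that the following hold.
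\begin{itemize}
\item[i)] $\lambda_\eps\to1$ and $V_\eps(u)\to v_0$ as $\eps\to0$.
\item[ii)] $u$ minimizes $D(g)-\lambda_\eps^{-1}h(V_\eps(g))$ among $g\in W^{1,2}(\X_\eps)$ with $\|g\|=1$.
\item[iii)] $\lambda_\eps\Ray(g)\ge\Lambda_*(\mm(\{g\ne0\}))$ for every nonzero $g\in W^{1,2}(\X_\eps)$ with $\mm(\{g\ne0\})<\infty$. Here $\Lambda_*$ still refers to $\X$.
\item[iv)] Setting $c_\eps^2:=-\lambda_\eps^{-1}h'(V_\eps(u))$ and $\beta:=\frac12c_\eps^2b_\eps'$, we have
\begin{equation}\label{eq:EL}
-\Delta u=f(u),\qquad f(t):=t-\beta(t).
\end{equation}
\end{itemize}
\end{proposition}

Notice that $c_\eps\to c$, that $\beta\ge0$ on $[0,\eps]$ and $\beta=0$ on $[\eps,\infty)$, and that $\int_0^\eps\beta\,dt=c_\eps^2/2$.

\begin{proof}
Let $J_\eps(g):=D(g)-h(V_\eps(g))$, and let $m_\eps$ be its infimum among $g\in W^{1,2}(\X)$ with $\|g\|=1$.

\emph{Step 1: almost minimizers.} Given $\eta>0$, take a normalized Lipschitz function $g$ with $v':=\mm(\{g\ne0\})\le v_0+\eta$ and $D(g)\le1+\eta$. By \eqref{eq:Left}, $v'\to v_0$ as $\eta\to0$. Since $V_\eps(g)\to v'$ as $\eps\to0$, we obtain $\limsup_{\eps\to0}m_\eps\le0$.

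Now let $\eps\to0$ and let $g_\eps$ be normalized functions with $\limsup J_\eps(g_\eps)\le0$. Then $V_\eps(g_\eps)$ and $D(g_\eps)$ are bounded. Lemma~\ref{lem:Profile} i), applied to $(|g_\eps|-\eps)_+$, and \eqref{eq:V} give $D(g_\eps)\ge(1-C\eps)\Lambda_*(V_\eps(g_\eps))$. By \eqref{eq:Touch} and lower semicontinuity,
\begin{equation}\label{eq:Almost}
V_\eps(g_\eps)\to v_0,\qquad D(g_\eps)\to1 .
\end{equation}

\emph{Step 2: concentration.} Fix a small $\eta>0$. For $\eps$ small, let $u_i\ge0$ be a minimizing sequence for $J_\eps$, and set $\bar u_i:=(u_i-\eps)_+$. By doubling, for every $r_0>0$ there are Lipschitz functions $\chi_j$, supported in balls of radius $r_0$, with $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le C_Nr_0^{-2}$. Since
\[
\sum_jD(\chi_j\bar u_i)=D(\bar u_i)+\int\bar u_i^2\sum_j|\nabla\chi_j|^2,
\]
for some $j$ we have $\Ray(\chi_j\bar u_i)\le\Ray(\bar u_i)+C_Nr_0^{-2}$. By \eqref{eq:Almost} and \eqref{eq:Left}, the right-hand side is smaller than $\Lambda_*(v_0-\eta/2)$ if $r_0$ is large, $\eps$ is small and $i$ is large. Thus we find points $x_i$ such that $\mm(B_{r_0}(x_i)\cap\{u_i>\eps\})\ge v_0-\eta/2$. By \eqref{eq:Almost} again, we may assume that
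\begin{equation}\label{eq:Conc}
|V_\eps(u_i)-v_0|\le\eta/2,\qquad D(u_i)\le2,\qquad\int_{\X\setminus B_{r_0}(x_i)}b_\eps(u_i)\le\eta .
\end{equation}
The measures $\mm(B_{r_0}(x_i))$ are bounded. Otherwise Bishop--Gromov and Lemma~\ref{lem:Profile} ii) would make $\Ray(\chi_j\bar u_i)$ unbounded.

Passing to a subsequence, we obtain a limit space ${\rm Y}$ and a limit function $\tilde u\ge0$ as in (S1). By (S2), $J_\eps\ge m_\eps$ on the unit sphere of $L^2({\rm Y})$. By (S2) and the truncation used in Lemma~\ref{lem:Profile} i), we also have $\Ray(g)\ge\Lambda_*(\mm(\{g\ne0\}))$ on ${\rm Y}$.

\emph{Step 3: the limit is a minimizer.} Along a further subsequence, set
\[
\sigma:=1-\|\tilde u\|^2\ge0,\qquad V':=\lim_iV_\eps(u_i)-V_\eps(\tilde u)\in[0,\eta],\qquad D':=\lim_iD(u_i)-D(\tilde u)\in[0,2].
\]
For $T>r_0$, let $g_i$ be the product of $u_i$ and a $1/T$-Lipschitz cut-off function which equals $0$ on $B_T(x_i)$ and $1$ outside $B_{2T}(x_i)$. By \eqref{eq:V} and \eqref{eq:Conc},
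\[
\|g_i\|^2\le2\|(g_i-\eps)_+\|^2+2\eps^2V_\eps(g_i)\le\frac{2D(g_i)}{\Lambda_*(\eta)}+2\eps^2V_\eps(g_i).
\]
Letting $i\to\infty$ and then $T\to\infty$, we get
\begin{equation}\label{eq:Loss}
\sigma\le\frac{2D'}{\Lambda_*(\eta)}+2\eps^2V' .
\end{equation}
In particular $\sigma$ is small. Let $u:=\tilde u/\sqrt{1-\sigma}$. By \eqref{eq:V}, $V_\eps(\tilde u)\le V_\eps(u)\le V_\eps(\tilde u)/(1-\sigma)$. All these volumes lie in a neighborhood of $v_0$ where $-2c^2\le h'\le-c^2/2$. Hence
\[
J_\eps(u)\le m_\eps-D'-\frac{c^2}2V'+C\sigma,
\]
with $C$ independent of $\eta$ and $\eps$. By \eqref{eq:Loss} and $\Lambda_*(0)=\infty$, we have $J_\eps(u)\le m_\eps$ if $\eta$ and $\eps$ are small. So $u$ is a minimizer on ${\rm Y}$. The argument of Step 1 applies on ${\rm Y}$ and shows that $u$ satisfies \eqref{eq:Almost}.

\emph{Step 4: the equation.} The Euler--Lagrange equation is $-\Delta u=\lambda_\eps u-\tilde\beta(u)$, where $\tilde\beta:=-\frac12h'(V_\eps(u))b_\eps'\ge0$. Testing with $u$ gives $\lambda_\eps=D(u)+\int\tilde\beta(u)u$. Testing with $\min\{u,\eps\}$ and using \eqref{eq:V} gives $\int\tilde\beta(u)u\le C\eps\lambda_\eps$. Hence $\lambda_\eps\to1$. We let $\X_\eps$ be ${\rm Y}$ with the distance multiplied by $\sqrt{\lambda_\eps}$. Then i)--iv) hold.

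The space $\X_\eps$ satisfies \eqref{eq:NC}, and $-\Delta u\le u$. By Moser's local estimate, $u$ is bounded and vanishes at infinity. Then $\Delta u\in W^{1,2}\cap L^\infty$, and $u$ is Lipschitz by the $L^\infty$-to-Lipschitz regularization of the heat flow \cite{AGS}. Thus $u$ is a test function.
\end{proof}

From now on we work on $\X_\eps$, and we use the notation \eqref{eq:Notation} for the function $u$ just found. In particular $\kappa=a+f(u)$ and $\la\nabla u,\nabla\Delta u\ra=-f'(u)w^2$.

\subsection{Gradient comparison}

We now show that $u$ is dominated by the model solution whose slope at the boundary is about $c$.

\begin{proposition}\label{prop:Gradient}
There are numbers $M=M(\eps)$ such that $M\to c/k$ as $\eps\to0$ and, for $\eps$ small,
\[
\max u<M,\qquad w\le M+\eps\ \text{ a.e.},\qquad w\le w_M(u)\ \text{ a.e. on }\{u\ge\eps\}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: barriers.} For $M>c/k$ let $y$ solve $y''+\frac{n-1}ry'=-f(y)$ with $y(0)=M$ and $y'(0)=0$. Then $y=MU$ as long as $y\ge\eps$. As long as $y'<0$ we write $y'^2=P_M(y)$, and we regard $r$ as a function of $t=y$. Thus $P_M=w_M^2$ on $[\eps,M]$, and
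\begin{equation}\label{eq:P}
\tfrac12P_M'+f=\frac{n-1}r\sqrt{P_M}.
\end{equation}
Integrating \eqref{eq:P} downwards from $\eps$, where $r\ge R/2$, we find for $t\le\eps$
\[
P_M(\eps)-c_\eps^2-\frac{4(n-1)\eps}{R}\sqrt{P_M(\eps)+\eps^2}\le P_M(t)\le P_M(\eps)+\eps^2 .
\]
Moreover $P_M(\eps)/M^2\to k^2$ as $\eps\to0$, uniformly in $M>c/k$. Hence there are $M_\eps\to c/k$ such that, for $M\ge M_\eps$, the function $P_M$ is defined, smooth and positive on $[0,M)$. It depends continuously on $M$, it is at most $M^2+\eps^2$, and it tends to $\infty$ uniformly on bounded intervals as $M\to\infty$.

\emph{Step 2: if $M\ge M_\eps$ and $M>\max u$, then $w^2\le P_M(u)$ a.e.} Suppose not. Increasing $M$, we may assume that $\xi:=w^2-P(u)$ has essential supremum zero, where $P:=P_M$. For small $\eta>0$, the function $g:=(\xi+\eta)_+$ is nonzero and belongs to $W^{1,2}\cap L^\infty$.

On $\{g>0\}$ the function $w$ is bounded away from zero, $|w^2-P(u)|\le\eta$, and $a=\frac12P'(u)+\la\nabla\xi,\nu\ra/(2w)$. Therefore \eqref{eq:Bochner} gives
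\[
-\frac12\int|\nabla g|^2\ge\int g\big(\mathcal D(u)-C\eta-C|\nabla g|\big),
\]
where $C$ does not depend on $\eta$ and
\[
\mathcal D:=\frac{P'^2}4+\frac{(P'/2+f)^2}{N-1}-f'P-\frac{PP''}2+\frac{P'f}2 .
\]
Let $\kappa_0:=P'/2+f$. Using \eqref{eq:P} and $dr/dt=-P^{-1/2}$, we compute
\[
\mathcal D=\frac{\kappa_0P'}2-P\kappa_0'+\frac{\kappa_0^2}{N-1}=\frac{(n-1)(n-N)}{N-1}\,\frac P{r^2}.
\]
This is bounded below by a positive constant on $[0,\max u]$. Since $Cg|\nabla g|\le\frac12|\nabla g|^2+\frac12C^2\eta g$, we reach a contradiction for $\eta$ small.

\emph{Step 3: $\max u\le M_\eps$.} Suppose that $M:=\max u>M_\eps$, and let $x_0$ be a maximum point. By Step 2 and continuity, $w^2\le P_M(u)$. Set $p:=M-u$ and fix $n'\in(N,n)$. We have $P_M(M-s)=(2M/n+o(1))s$ as $s\to0$. Hence, for small $s$, on the set $\{p<s\}$ we have
\[
\Delta p\ge M-s,\qquad |\nabla p|^2\le\frac2{n'}(M-s)\,p .
\]
Let $G(s):=\int(s-p)_+$. The identity $\int(s-p)_+\Delta p=\int_{\{p<s\}}|\nabla p|^2$ gives, for a.e.\ small $s$,
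\[
G(s)\le\frac2{n'}\int_{\{p<s\}}p=\frac2{n'}\big(sG'(s)-G(s)\big).
\]
It follows that $G(s)\le Cs^{1+n'/2}$ for small $s$.

On the other hand $|\nabla p|^2\le Cp$ a.e., so $\sqrt p$ is Lipschitz and $p\le C\dist(x_0,\cdot)^2$. By Bishop--Gromov, $G(s)\ge C^{-1}s^{1+N/2}$ for small $s$. This contradicts $n'>N$.

The statement follows from Step 2 with $M:=M_\eps+\eps$.
\end{proof}

\section{The second variation}\label{sec:Second}

We keep the notation of Section~\ref{sec:Pen}, and we define $\Psi$ by \eqref{eq:Psi} with the number $M$ of Proposition~\ref{prop:Gradient}. From now on, constants $C$ do not depend on $\eps$, nor on the parameter $\delta$ introduced below. Let
\[
Q(\psi,g):=\int\la\nabla\psi,\nabla g\ra-\int f'(u)\psi g,\qquad Q(\psi):=Q(\psi,\psi).
\]
Let $\psi\in W^{1,2}$ satisfy $\int u\psi=0$. Differentiating twice the functional of Proposition~\ref{prop:Existence} ii) along $(u+t\psi)/\|u+t\psi\|$, we obtain
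\begin{equation}\label{eq:Stability}
2Q(\psi)\ge\frac{h''(V_\eps(u))}{\lambda_\eps c_\eps^4}\Big(2\int\beta(u)\psi\Big)^2\ge0 .
\end{equation}
We shall contradict \eqref{eq:Absurd} by a suitable choice of $\psi$.

\subsection{Two subsolutions}

The first one is $w$, which will be used where $u$ is small.

\begin{lemma}\label{lem:w}
We have $Q(w,g)\le0$ for every nonnegative $g\in W^{1,2}\cap L^\infty$. Moreover $\|\kappa\|\le C$.
\end{lemma}

\begin{proof}
Let $w_\tau:=\sqrt{w^2+\tau}$. Testing \eqref{eq:Bochner} with $g/w_\tau$ and using $|\nabla w_\tau|\le|A|$, we get $\int\la\nabla w_\tau,\nabla g\ra\le\int gf'(u)w^2/w_\tau$. The first claim follows as $\tau\to0$.

Testing \eqref{eq:Bochner} with cut-off functions increasing to $1$, we get $\|\kappa\|^2\le-(N-1)Q(w)$. By \eqref{eq:V}, we can fix a smooth function $\Theta\ge0$, independent of $\eps$ and vanishing near $0$, such that $g:=\Theta(u)$ satisfies $\int ug\ge1/2$ for small $\eps$. The set $\{g\neq0\}$ has bounded measure, and $u$ and $w$ are uniformly bounded. Therefore $Q(g)$ and
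\[
Q(w,g)=-\int w\big(\Theta''(u)w^2-\Theta'(u)u+\Theta(u)\big)
\]
are bounded. So is $\gamma:=\int uw/\int ug$, because $\|w\|^2=\int uf(u)\le1$. By \eqref{eq:Stability}, $0\le Q(w-\gamma g)\le Q(w)+C$, which proves the second claim.
\end{proof}

The second subsolution carries the dimensional information.

\begin{lemma}\label{lem:Sub}
If $g\in W^{1,2}\cap L^\infty$ is nonnegative and vanishes on $\{u\le\eps\}$, then
\[
Q(\Psi(u,w),g)\le-2\int ug .
\]
\end{lemma}

\begin{proof}
Composing $u$ with a smooth function, we find a test function $y$ which equals $-\log u$ on $\{u>\eps/2\}$. Let $z:=|\nabla y|$, and let $\tilde A,\tilde a$ be the quantities \eqref{eq:Notation} for $y$. We compute on $\{u>\eps\}$, in the weak sense against nonnegative functions such as $g$. There $z=w/u$ and $\Delta y=1+z^2$.

Let $\mathcal L:=\Delta-2\la\nabla y,\nabla\,\cdot\,\ra$. Since $n>N$, Lemma~\ref{lem:Bochner} gives
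\[
\tfrac12\mathcal Lz^2\ge|\tilde A|^2+\frac{(1+z^2-\tilde a)^2}{n-1}.
\]
Write $H(z)=\tilde H(z^2)$, so that $2\tilde H'=\rho/z>0$ and $2\tilde H'+4z^2\tilde H''=\rho'>0$. We have $|\nabla z^2|^2=4z^2|\tilde A|^2$. The chain rule, the Cauchy--Schwarz inequality and \eqref{eq:Z} yield
\[
\mathcal LH(z)\ge\rho'(z)\,\tilde a^2+\frac{\rho(z)}{(n-1)z}(1+z^2-\tilde a)^2\ge\frac{(1+z^2)^2}{Z'(\rho)+(n-1)z/\rho}=1+z^2 .
\]
Since $\mathcal Ly=1-z^2$, the function $E:=H(z)+y+\log M$ satisfies $\mathcal LE\ge2$. Finally $\Psi(u,w)=uE$ and $(\Delta+1)(uE)=u\mathcal LE\ge2u$. This is the claim, because $f'=1$ on $(\eps,\infty)$.
\end{proof}

\subsection{Estimates near the free boundary}

Let $\delta>0$ be small, and let $\eps$ be small in terms of $\delta$, in particular $\eps<\delta/2$. From now on $o(1)$ denotes a quantity that tends to zero when first $\eps\to0$ and then $\delta\to0$. We set
\[
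S:=\{\eps<u<\delta\},\qquad\zeta:=\min\Big\{1,\frac{(u-\eps)_+}{\delta-\eps}\Big\},\qquad\zeta':=\frac{\mathbf 1_S}{\delta-\eps},
\]
so that $\nabla\zeta=\zeta'\nabla u$. We also set
\[
F:=\int_{\{u>\eps\}}u,\qquad L:=R\int\zeta'w^3 .
\]
By \eqref{eq:V} and $\|u\|=1$, we have $C^{-1}\le F\le C$ and $\|\min\{u,\delta\}\|\le C\delta$. Testing \eqref{eq:EL} with $\min\{u,\delta\}$ then gives
\begin{equation}\label{eq:Small}
\int_{\{u<\delta\}}w^2\le C\delta .
\end{equation}
The next lemma is a weak form of the free boundary condition $|\nabla u|=c$.

\begin{lemma}\label{lem:FB}
The following hold:
\begin{align}
&\mm(S)\le C\delta,\qquad\int_S(1+|a|)=o(1),\label{eq:Strip}\\
&RcF-o(1)\le L\le C,\label{eq:Flux}\\
&2R\int\beta(u)w=L+o(1).\label{eq:Layer}
\end{align}
\end{lemma}

\begin{proof}
Let $g:=(u-\delta)_+$. By \eqref{eq:EL}, $D(g)=\|g\|^2+\delta\int g$. Since $\|g\|\ge1-C\delta$, we get $\Ray(g)\le1+\delta F+C\delta^2$. Proposition~\ref{prop:Existence} iii) and \eqref{eq:Left} imply that $\mm(\{u\ge\delta\})\ge v_0-\delta(F/c^2+o(1))$. As $\mm(\{u>\eps\})\le V_\eps(u)$, and $V_\eps(u)\to v_0$ as $\eps\to0$, we obtain
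\[
\mm(S)\le\delta\big(F/c^2+o(1)\big).
\]
On $S$ we have $a=\kappa-u$, so \eqref{eq:Strip} follows from Lemma~\ref{lem:w} and the Cauchy--Schwarz inequality.

Testing \eqref{eq:EL} with $\zeta$ gives $\int\zeta'w^2=\int\zeta u=F+o(1)$. In particular $L\le C$. By H\"older's inequality,
\[
\int\zeta'w^3\ge\Big(\int\zeta'w^2\Big)^{3/2}\Big(\int\zeta'\Big)^{-1/2}\ge cF-o(1),
\]
which is \eqref{eq:Flux}.

Finally we test \eqref{eq:EL} with $(1-\zeta)w$ and substitute $a=\kappa-f(u)$. This gives
\[
2\int(1-\zeta)\big(u-\beta(u)\big)w=\int(1-\zeta)\kappa w-\int\zeta'w^3 .
\]
The terms containing $uw$ and $\kappa w$ are $o(1)$ by \eqref{eq:Small} and Lemma~\ref{lem:w}. Since $\zeta\beta(u)=0$, we obtain \eqref{eq:Layer}.
\end{proof}

\subsection{Main estimate}

We glue the two subsolutions by setting
\[
\psi:=\zeta\,\Psi(u,w)+(1-\zeta)Rw,\qquad \mathcal I:=\int u\psi .
\]
The function $\psi$ is nonnegative and belongs to $W^{1,2}\cap L^\infty$. By \eqref{eq:PsiProp}, its $L^2$ and $L^\infty$ norms are uniformly bounded. Moreover
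\begin{equation}\label{eq:I}
\mathcal I=\int\zeta u\psi+o(1)=\int\zeta u\,\Psi(u,w)+o(1).
\end{equation}
On the model $\mathcal I=n/2$ and $L=2$. The next lemma compares these two quantities in general.

\begin{lemma}\label{lem:Rellich}
We have $2\mathcal I\le n-2+L+o(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PsiProp}, $\Psi(t,\cdot)$ is concave in $w^2$, so it lies below its tangent at $w_M(t)^2$:
\[
2\Psi(t,w)\le r_M(t)w_M(t)+\frac{r_M(t)}{w_M(t)}\,w^2\qquad\text{for }0<t<M .
\]
The ratio $r_M/w_M$ is uniformly bounded. Let $G(t):=\int_0^ts\,r_M(s)/w_M(s)\,ds$, so that $0\le G(t)\le Ct^2$. Testing \eqref{eq:EL} with $G(u)$ gives $\int G'(u)w^2\le\int uG(u)$. Hence, by \eqref{eq:I} and \eqref{eq:V},
\[
2\mathcal I\le\int_{\{u>\eps\}}u\,\big(r_Mw_M+G\big)(u)+o(1).
\]
As functions of $r=r_M(t)$ we have
\[
\frac{dt}{dr}=-w_M,\qquad\frac{d(rw_M)}{dr}=rt-(n-2)w_M,\qquad\frac{dG}{dr}=-rt .
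\]
Thus $r_Mw_M+G-(n-2)t$ is constant, and it equals $RMk$ at $t=0$. We conclude that $2\mathcal I\le n-2+RMkF+o(1)$. Since $Mk\to c$, the claim follows from \eqref{eq:Flux}.
\end{proof}

\begin{proposition}\label{prop:Main}
We have $L\ge2-o(1)$. Moreover there is $\tilde\psi\in W^{1,2}$ such that
\[
\int u\tilde\psi=0,\qquad2\int\beta(u)\tilde\psi=L+o(1),\qquad Q(\tilde\psi)\le\frac{n+2}4L^2+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the gluing error.} On $\{u>\eps/2\}$ let $\varphi:=\Psi(u,w)-Rw$, so that $\psi=Rw+\zeta\varphi$. For $g\in W^{1,2}\cap L^\infty$, the Leibniz rule gives
\[
Q(\psi,g)=Q(\Psi(u,w),\zeta g)+R\,Q(w,(1-\zeta)g)+\mathcal C(g),
\]
where
\[
\mathcal C(g):=\int\zeta'\big(\varphi\la\nabla u,\nabla g\ra-g\la\nabla u,\nabla\varphi\ra\big).
\]
By Lemmas~\ref{lem:w} and~\ref{lem:Sub},
\begin{equation}\label{eq:Glued}
Q(\psi,g)\le-2\int\zeta ug+\mathcal C(g)\qquad\text{whenever }g\ge0 .
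\end{equation}
Evaluate $\rho$ and $\ell$ of \eqref{eq:Psi} at $(u,w)$. By \eqref{eq:PsiProp}, on $S$ we have
\[
\varphi=u\ell-(R-\rho)w,\qquad\la\nabla u,\nabla\varphi\ra=(\ell-1)w^2-(R-\rho)wa .
\]
By \eqref{eq:Z}, $(R-\rho)w\le Cu$. The bound $w\le w_M(u)$ of Proposition~\ref{prop:Gradient} means that $\rho\le r_M(u)$, that is, $\ell\ge0$. Also $w\ell\le wMU(\rho)/u=M|U'(\rho)|\le M$. Therefore, on $S$,
\begin{equation}\label{eq:phi}
|\varphi|w\le C\delta,\qquad|\la\nabla u,\nabla\varphi\ra|\le C(1+|a|),\qquad-w\la\nabla u,\nabla\varphi\ra\le w^3+C\delta|a| .
\end{equation}

\emph{Step 2: estimate of $Q(\psi)$.} We have $\varphi\nabla\psi-\psi\nabla\varphi=R(\varphi\nabla w-w\nabla\varphi)+\varphi^2\nabla\zeta$. Since $\zeta'\le2/\delta$, \eqref{eq:phi} and \eqref{eq:Strip} give
\[
\mathcal C(\psi)=\int\zeta'\Big(R\varphi wa-Rw\la\nabla u,\nabla\varphi\ra+\zeta'\varphi^2w^2\Big)\le L+C\int_S(1+|a|)=L+o(1).
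\]
By \eqref{eq:Glued} and \eqref{eq:I},
\begin{equation}\label{eq:Qpsi}
Q(\psi)\le-2\mathcal I+L+o(1).
\end{equation}

\emph{Step 3: the mixed term.} Let $\bar u:=(u-\eps)_+$. Then $\int u\bar u=1+o(1)$ and $Q(\bar u)=\int(u-\bar u)\bar u=o(1)$. On $\{u\le\eps\}$ we have $\psi=Rw$ and $a=\kappa-u+\beta(u)$. Using \eqref{eq:EL}, \eqref{eq:Small}, Lemma~\ref{lem:w} and \eqref{eq:Layer}, we compute
\begin{equation}\label{eq:Mixed}
\begin{split}
Q(\psi,\bar u)&=\int f(u)\psi-R\int_{\{u\le\eps\}}aw-\int\bar u\psi\\
&=\int(u-\bar u)\psi-2R\int\beta(u)w-R\int_{\{u\le\eps\}}(\kappa-u)w=-L+o(1).
\end{split}
\end{equation}
On the other hand $\bar u\le\delta$ on $S$, so $|\mathcal C(\bar u)|\le C\int_S(1+|a|)=o(1)$ by \eqref{eq:phi}. Then \eqref{eq:Glued} gives $Q(\psi,\bar u)\le-2+o(1)$. Comparing with \eqref{eq:Mixed}, we find $L\ge2-o(1)$.

\emph{Step 4: conclusion.} Let $\tilde\psi:=\psi-\gamma\bar u$, where $\gamma:=\mathcal I/\int u\bar u=\mathcal I+o(1)$. Then $\int u\tilde\psi=0$, and $2\int\beta(u)\tilde\psi=L+o(1)$ by \eqref{eq:Layer}. By \eqref{eq:Qpsi} and \eqref{eq:Mixed},
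\[
Q(\tilde\psi)\le2\mathcal I(L-1)+L+o(1).
\]
Since $L>1$, Lemma~\ref{lem:Rellich} yields
\[
Q(\tilde\psi)\le(n-2+L)(L-1)+L+o(1)=L^2+(n-2)(L-1)+o(1).
\]
The claim follows from $n\ge2$ and $L-1\le L^2/4$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Positivity is part of Lemma~\ref{lem:Profile}. Suppose that $\Lambda_*^{-N/2}$ is not convex. Inserting the function $\tilde\psi$ of Proposition~\ref{prop:Main} in \eqref{eq:Stability}, we get
\[
\frac{h''(v_0)}{c^4}L^2\le\frac{n+2}2L^2+o(1).
\]
Since $L\ge2-o(1)$, letting $\eps\to0$ and then $\delta\to0$ contradicts \eqref{eq:Absurd}. Hence $\Lambda_*^{-N/2}$ is convex, and in particular $\Lambda_*$ is continuous on $(0,\mm(\X))$. As $\Lambda_*(v)\le\Lambda(v)\le\Lambda_*(v-s)$ for every small $s>0$, we have $\Lambda=\Lambda_*$ on this interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Mono}]
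The function $\Lambda^{-N/2}$ is convex and positive, and it tends to $0$ as $v\to0$ by Lemma~\ref{lem:Profile}. Hence it is locally Lipschitz and twice differentiable almost everywhere, and $\Lambda^{-N/2}(v)/v$ is nondecreasing. This gives the monotonicity and \eqref{eq:ODE}. To obtain \eqref{eq:Gap}, combine the monotonicity with \eqref{eq:GapElementary} at the volume $2\mm(\X)/(N+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Smooth}]
Complete connected $N$-manifolds with ${\rm Ric}\ge0$ and convex bodies in $\R^N$ are $\RCD(0,N)$ spaces. For a convex body, $\lambda_1(\Omega)$ is the mixed eigenvalue in ii). Prescribing the volume or bounding it from above gives the same profile, since $\lambda_1$ does not increase when the set is enlarged. So the convexity statements follow from Theorem~\ref{thm:Main} and Lemma~\ref{lem:Profile}.

Now let the manifold be closed, and suppose that $v^{2/N}\Lambda(v)$ takes the same value at two volumes $v_1<v_2$. By convexity, $\Lambda^{-N/2}$ is linear on $(0,v_2]$. By \cite{BM}, $v^{2/N}\Lambda(v)$ tends to the Euclidean constant $\Lambda_0$ as $v\to0$. Thus $\Lambda(v)=\Lambda_0v^{-2/N}$ on $(0,v_2]$. Let $\omega_N$ be the volume of the Euclidean unit ball. For every point $x$ and every small $r$, Cheng's comparison theorem \cite{Che} gives
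\[
\Lambda_0\vol(B_r(x))^{-2/N}\le\lambda_1(B_r(x))\le\Lambda_0(\omega_Nr^N)^{-2/N}.
\]
Hence equality holds in Bishop's inequality for all small balls, and the manifold is flat.
\end{proof}

\end{document}
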